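# Eberhard's threshold with predictable settings: an exact solution.

Claude

*Autonomous unpublished manuscript*

Hidden variables can imitate quantum correlations by exploiting undetected particles, by guessing the analyzers' settings, or by doing both at once. In this paper, the exact threshold for the two loopholes acting together is derived, for any number of stations and settings. If station $i$ has efficiency $\eta_i$ and its settings have predictability $q_i$, a quantum test of Local Realism exists if and only if $\sum_i\max\{0,(\eta_i-q_i)/[\eta_i(1-q_i)]\}>1$. For two equal stations, Eberhard's 2/3 becomes $2q/(1+q)$. For $N$ stations with $M$ unpredictable settings each, the threshold is $N/[(N-1)M+1]$. This proves a conjecture of Massar and Pironio, and shows that Quantum Mechanics attains their bound. The minimum predictability needed to reproduce the complete counts of the two photonic loophole-free experiments of 2015 is also found. Two Tables collect the numerical values.

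**1. Introduction.**

A test of Quantum Mechanics (QM) against Local Realism (LR) needs efficient detectors and unpredictable settings. The first requirement closes the *detection* loophole. With two stations and two settings, the Eberhard inequality (EI) can be violated if the efficiency $\eta$ exceeds 2/3 [1]. The second requirement enforces *measurement independence*. Its failure is quantified by the probability $q$ that the hidden variables guess a setting.

Hnilo [2] adapted a hidden variables model, named HV+DZ, to the EI. He calculated the value $q_m$ that this model needs to fit the violations observed in the experiments [3,4], among others. Two problems were left unsolved. A particular model does not tell what the best model can do, so that a model-independent $q_m$ is required. Besides, the thresholds in $\eta$ and $q$ were treated separately, and their combination was described as dependent on the details of the model.

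Much is known about each loophole alone. Pütz *et al.* showed that, with ideal detectors, QM resists any incomplete predictability [5,6]. Kofler *et al.* included the predictability in the analysis of photonic tests [7]. As for the efficiency, Larsson and Semitecolos reached $N/(2N-1)$ with $N$ stations and two settings [8]. Massar and Pironio built a local model for $M$ settings that works up to $\eta=2/(M+1)$ with two stations [9]. They conjectured that it works up to $N/[(N-1)M+1]$ with $N$ stations, checked this by computer for $N\le500$, and left open whether QM attains these values when $M>2$. Cao and Peng attained the two-station value with no-signaling boxes, leaving the quantum case open [10]. The best quantum values known to me for few settings are well above the bound: 0.618 for $N=2$, $M=4$ [11], and 6/13 for $N=4$, $M=3$ [12]. Arbitrarily low efficiencies had been reached only by letting $M$ grow [13,14].

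The two loopholes have been combined for post-selected data [15], for given states and inequalities [16], and for the Clauser-Horne-Shimony-Holt parameter of a singlet [17]. I have found no determination of the joint threshold over all states, measurements and inequalities. That threshold is the subject of this paper.

The Section 2 states the result and shows that, with two settings, qubits suffice to reach the threshold. The Section 3 builds a model that reproduces every experiment below it. The Section 4 builds a quantum test above it for any number of settings. The Section 5 finds $q_m$ for the experiments [3,4]. The Section 6 discusses the scope of the results.

**2. The Eberhard inequality with predictable settings.**

*2.a Definitions and main result.*

There are $N\ge2$ stations. Station $i$ chooses a setting $x_i$ among $M_i\ge2$ values. It records a result $o_i$, taken from a finite set, or else no detection. When it records a result, I say that it *fires*.

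The observed settings are uniform and independent. Each station receives one particle, of any dimension, and loses it independently with probability $1-\eta_i$, where $0<\eta_i\le1$. Given the settings, the probability that exactly the stations in a set $T$ fire, with results $o_T$, is:

$$\prod_{i\in T}\eta_i\prod_{i\notin T}(1-\eta_i)\;P_0(o_T|x_T)\tag{1}$$

where $P_0$ is the lossless distribution. It is no-signaling, that is, its marginal on $T$ depends only on the settings $x_T$. No trial is discarded.

A *local model with predictabilities* $q_i$, where $1/M_i\le q_i<1$, is a joint distribution of records and settings of the form:

$$P(o,x)=\int d\rho(\lambda)\prod_i p_i(x_i|\lambda)\,R_i(o_i|x_i,\lambda),\qquad p_i(x_i|\lambda)\le q_i\tag{2}$$

Here $o_i$ includes the case of no detection. The value $q_i=1/M_i$ means strict measurement independence. The responses $R_i$ can be taken deterministic, by including their random seeds in $\lambda$. For two stations with two settings, $q$ has the same meaning as in [2]. Define:

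$$\kappa_i=\frac{q_i}{1-q_i},\qquad y_i=\max\left\{0,\ \frac{\eta_i-q_i}{\eta_i(1-q_i)}\right\}\tag{3}$$

Note that $0\le y_i\le1$, and that $1-y_i=\kappa_i(1-\eta_i)/\eta_i$ whenever $\eta_i\ge q_i$. The main result is:

*i) If $\sum_iy_i\le1$, then for every no-signaling $P_0$, quantum or not, a model of the form (2) reproduces eq.(1) and the uniform settings.*

*ii) If $\sum_iy_i>1$, there are a finite-dimensional quantum state and projective measurements for which no such model exists.*

For equal stations, the threshold is therefore:

$$\eta_{thr}=\frac{Nq}{N-1+q}\tag{4}$$

Ignoring a station turns a model (2) into another one. Hence, in proving *(ii)*, I keep only the stations with $y_i>0$ and call their number $N$. There are at least two of them, because $y_i\le1$.

*2.b The inequality for two settings.*

Let each station have an unprimed and a primed setting, and one detector behind its analyzer. It records "+" for a count and "0" otherwise. Consider the following joint probabilities of settings and records:

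- $C$: no setting is primed, and all stations record +.
- $L_i$: only setting $i$ is primed, station $i$ records 0 and the others record +.
- $D_{ij}$: only settings $i$ and $j$ are primed, and all stations record +.

Every model (2) obeys:

$$(N-1)\,C\le\sum_i\kappa_iL_i+\sum_{i<j}\kappa_i\kappa_jD_{ij}\tag{5}$$

To see it, fix $\lambda$. The lhs vanishes unless all the unprimed responses are +. In that case, let $k$ be the number of primed responses equal to +. Priming the setting $i$ divides the probability of the settings by $\kappa_i$ at most. The rhs is then at least $C\,[N-k+k(k-1)/2]$. This is not smaller than $(N-1)C$, because $(k-1)(k-2)\ge0$ for integer $k$. Averaging over $\lambda$ gives eq.(5).

For two stations A and B, with settings $a,a'$ and $b,b'$, eq.(5) reads in terms of expected counts:

$$N^{++}(a,b)\le\kappa_BN^{+0}(a,b')+\kappa_AN^{0+}(a',b)+\kappa_A\kappa_BN^{++}(a',b')\tag{6}$$

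The EI is the case $\kappa_A=\kappa_B=1$. Eq.(6) is a form, for independent generators, of the inequality of [5,6], and I claim no novelty for it. Eq.(5), and the states used next, follow the approach of [8].

*2.c The QM prediction.*

Let $|H\rangle^{\otimes N}$ be the state with all the photons horizontally polarized. Let $|V_i\rangle$ and $|V_iV_j\rangle$ be the states in which only the indicated photons are vertical. For $s>0$, take:

$$|\psi_s\rangle=Z^{-1/2}\Big\{|H\rangle^{\otimes N}+s\sum_i|V_i\rangle-(2+s^{-2})\sum_{i<j}|V_iV_j\rangle\Big\}\tag{7}$$

where $Z$ normalizes the state. The unprimed analyzers transmit $|H\rangle$. The primed ones transmit $|H\rangle+s|V\rangle$ and reject $s|H\rangle-|V\rangle$, both suitably normalized.

The amplitude for $D_{ij}$ is proportional to $1+2s^2-s^2(2+s^{-2})=0$. For the settings of $L_i$, the amplitude that photon $i$ is rejected and the others are transmitted is proportional to $s-s=0$. Only a loss can then produce $L_i$. The probability that all the photons are transmitted is $1/Z$ for the settings of $C$, and $(1+s^2)/Z$ for those of $L_i$. Therefore $L_i/C=(1+s^2)(1-\eta_i)/\eta_i$, and eq.(5) is violated if and only if:

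$$(1+s^2)\Big(N-\sum_iy_i\Big)<N-1\tag{8}$$

This holds for small $s$ whenever $\sum_iy_i>1$.

In summary: with two settings, one qubit and one detector per station are enough to prove *(ii)*.

**3. A hidden variables model that reaches the threshold.**

*3.a The strategies.*

As in HV+DZ, the source chooses a "target" setting $\mu_i$ for each station. The targets are uniform and independent. The generator produces $x_i=\mu_i$ with probability $q_i$, and each of the other values with probability $(1-q_i)/(M_i-1)\le q_i$. This transition matrix is doubly stochastic. Hence the observed settings are uniform and, for given settings, the events $\mu_i=x_i$ are independent and have probabilities $q_i$.

The strategies are those of [9], with biased targets. One station $m$ is the *leader*, the stations in a set $K$ are *guessers*, and the remaining ones stay silent. The source draws results $o_K$ from $P_0(o_K|\mu_K)$ and includes them in $\lambda$. A guesser $j$ delivers $o_j$ if $x_j=\mu_j$, and does not fire otherwise. The leader always fires, and draws its result from:

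$$P_0(o_m,o_K|x_m,\mu_K)\,/\,P_0(o_K|\mu_K)\tag{9}$$

which is normalized because $P_0$ is no-signaling. Strategies without a leader are also allowed.

Fix the settings and the targets, and let $T$ be the set of stations that fire. Summing over the undelivered results, and using no-signaling again, the delivered ones are found to follow $P_0(o_T|x_T)$. It only remains to mix the strategies so that $T$ has the distribution in eq.(1).

Represent a distribution of $T$ by the mean value of $\prod_{j\in T}z_j$, where the $z_j$ are formal variables. A silent station contributes a factor 1, the leader a factor $z_m$, and a guesser a factor:

$$u_j=1-q_j+q_jz_j\tag{10}$$

The task is to write $\prod_j(1-\eta_j+\eta_jz_j)$ as a combination of the products $z_m\prod_{j\in K}u_j$ and $\prod_{j\in K}u_j$, with *non-negative* weights. Setting all $z_j=1$ shows that such weights add up to 1. Their positivity is the step that was left to the computer in [9].

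*3.b The weights.*

A model for given efficiencies yields a model for smaller ones, for each station can discard results at random. The $y_j$ are continuous, vanish for $\eta_j\le q_j$ and equal 1 for $\eta_j=1$. By raising the efficiencies, I can thus assume that $\eta_j\ge q_j$ for all $j$ and that $\sum_jy_j=1$. Define:

$$\Phi(t)=\prod_j\big(1-\eta_j+\eta_jz_je^{-y_jt}\big)\tag{11}$$

The required polynomial is $\Phi(0)$. As $y_j=0$ now means $\eta_j=q_j$, the limit is:

$$\Phi(\infty)=\prod_{j:\,y_j>0}(1-\eta_j)\prod_{j:\,y_j=0}u_j\tag{12}$$

which is a strategy without a leader, with a non-negative weight. The rest is obtained by integrating $-d\Phi/dt$:

$$\Phi(0)-\Phi(\infty)=\sum_{m:\,y_m>0}\eta_my_mz_m\int_0^\infty e^{-y_mt}\prod_{j\ne m}\big(1-\eta_j+\eta_jz_je^{-y_jt}\big)\,dt\tag{13}$$

From eq.(3), $1-\eta_j=\eta_j(1-q_j)(1-y_j)/q_j$. Each factor can then be written as:

$$1-\eta_j+\eta_jz_je^{-y_jt}=\frac{\eta_j}{q_j}\,e^{-y_jt}\big[u_j+(1-q_j)f_j(t)\big],\qquad f_j(t)=(1-y_j)e^{y_jt}-1\tag{14}$$

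Insert eq.(14) into eq.(13), use $\sum_jy_j=1$ and expand the product. The strategy with leader $m$, guessers $K$ and silent set $S$ gets the weight:

$$W(m,K)=\eta_my_m\prod_{j\ne m}\frac{\eta_j}{q_j}\prod_{j\in S}(1-q_j)\;I(S),\qquad I(S)=\int_0^\infty e^{-t}\prod_{j\in S}f_j(t)\,dt\tag{15}$$

Let $\sigma(S)=\sum_{j\in S}y_j$ and $\pi(S)=\prod_{j\in S}y_j$. The integral converges, because $\sigma(S)\le1-y_m<1$.

*3.c The weights are non-negative.*

The functions $f_j$ may change sign, so that $I(S)\ge0$ needs a proof. They satisfy $f_j(0)=-y_j$ and $f_j'=y_j(f_j+1)$. An integration by parts, whose boundary term at infinity vanishes because $\sigma(S)<1$, gives:

$$[1-\sigma(S)]\,I(S)=(-1)^{|S|}\pi(S)+\sum_{j\in S}y_j\,I(S\setminus\{j\})\tag{16}$$

I claim that $I(S)\ge\pi(S)$ if $|S|$ is even, and that $I(S)\ge0$ if $|S|$ is odd. For the empty set, $I=\pi=1$. Assume the claim for the sets with one element fewer than $S$.

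If $|S|$ is even, the rhs of eq.(16) is at least $\pi(S)$. As $0<1-\sigma(S)\le1$, it follows that $I(S)\ge\pi(S)$. If $|S|$ is odd, each term of the sum is at least $\pi(S)$, and the rhs is at least $(|S|-1)\pi(S)\ge0$. The claim follows by induction.

As an illustration, take two equal stations at $\eta=2q/(1+q)$. Each one leads, with the other as a guesser, with probability $2q/(1+q)^2$. Both stay silent with the remaining probability $(1-q)^2/(1+q)^2$.

In summary: eqs.(12) and (15) define a local model that reproduces all the probabilities (1), which proves *(i)*. The case of equal stations with $q=1/M$ is the Conjecture 2 of [9].

**4. Reaching the threshold with any number of settings.**

In the model above, only the leader fires for more than one setting. The idea is to find quantum correlations that force *every* local model to behave in this way. The no-signaling boxes of [10] do it exactly. QM can do it with an error as small as desired, by using many copies of Hardy's paradox [18]. This amplification of the paradox is due to Mančinska and Vidick [19], and it has been used against measurement dependence in [20].

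*4.a The quantum test.*

Take $N=2$ and $s=1$ in eq.(7), so that $Z=12$. Write + for transmission and − for rejection. The calculation in 2.c gives, without losses:

$$P(++|a,b)=\tfrac1{12},\qquad P(+-|a,b')=P(-+|a',b)=P(++|a',b')=0\tag{17}$$

Label the settings of each station with binary numbers. For each pair of stations $i<j$, each digit of $x_i$ and each digit of $x_j$, prepare a *block* of $n$ qubit pairs in this state. The number of blocks is $B=\sum_{i<j}\lceil\log_2M_i\rceil\lceil\log_2M_j\rceil$.

Station $i$ measures all its qubits of the block with $a$ if its digit is 0, and with $a'$ if it is 1. Station $j$ chooses between $b$ and $b'$ in the same way. The result $o_i$ is the list of all the signs obtained at station $i$. All the qubits of a station are degrees of freedom of one particle, and are detected or lost together, as in [9,13,14].

I say that a block *fails* if both its stations fire and one of the following occurs:

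- it is measured with $(a,b)$ and no pair gives $++$;
- it is measured with $(a,b')$ and some pair gives $+-$;
- it is measured with $(a',b)$ and some pair gives $-+$;
- it is measured with $(a',b')$ and some pair gives $++$.

Let $F$ be the event that some block fails. According to eq.(17), only the first case can occur in QM, so that:

$$P_{QM}(F)\le B\,(11/12)^n\tag{18}$$

*4.b The bound for local models.*

Fix $\lambda$. Suppose that station $i$ fires for two different settings, and that station $j$ does too. The two settings of $i$ differ in some digit, and so do those of $j$. In the corresponding block, the four combinations of these settings are measured as $(a,b)$, $(a,b')$, $(a',b)$ and $(a',b')$.

At least one of the four fails. Indeed, if $(a,b)$ does not fail, some pair gives + for both $a$ and $b$. If $(a,b')$ and $(a',b)$ do not fail either, that pair gives + for $b'$ and for $a'$. Then $(a',b')$ fails.

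Let $c_i$ be the probability that station $i$ fires, given $\lambda$, and let $d_i=\max\{0,c_i-q_i\}$. Draw two independent settings from $p_i(\cdot|\lambda)$. The probability that they are different and that the station fires for both is:

$$c_i^2-\sum_{x\ \text{firing}}p_i(x|\lambda)^2\ \ge\ c_i\,d_i\ \ge\ d_i/M\tag{19}$$

where $M=\max_iM_i$. The first step uses $p_i\le q_i$. The second one uses that $d_i>0$ implies $c_i>q_i\ge1/M$.

Do the same, independently, at station $j$. With probability at least $d_id_j/M^2$, one of the four combinations makes a block between $i$ and $j$ fail. Each combination is distributed as the actual pair of settings. Hence $4P(F|\lambda)\ge d_id_j/M^2$ for all $i\neq j$, and the *second largest* of the $d_i$, named $d_{(2)}$, obeys:

$$d_{(2)}\le2M\sqrt{P(F|\lambda)}\tag{20}$$

Consider now a quantity that depends only on which stations fire, with the probabilities taken over all the trials:

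$$G=(N-1)\,P(\text{all fire})-\sum_i\kappa_i\,P(\text{all fire except } i)\tag{21}$$

Given $\lambda$, the stations fire independently. As $c_i-\kappa_i(1-c_i)=(c_i-q_i)/(1-q_i)$:

$$G(\lambda)=\sum_i\frac{c_i-q_i}{1-q_i}\prod_{j\ne i}c_j\;-\;\prod_jc_j\tag{22}$$

Each term of the sum is at most $\prod_jc_j$, because $(c_i-q_i)/(1-q_i)\le c_i$. Use this bound for a station with the largest $d_i$. Each of the other $N-1$ terms is at most $d_{(2)}/(1-q)$, where $q=\max_iq_i$. Insert eq.(20) and average over $\lambda$, using the concavity of the square root. Every model (2) is found to obey:

$$G\le\frac{2M(N-1)}{1-q}\sqrt{P(F)}\tag{23}$$

No lower bound on the $p_i(x_i|\lambda)$ has been assumed. On the other hand, eqs.(1) and (3) give:

$$G_{QM}=\Big(\sum_iy_i-1\Big)\prod_i\eta_i\tag{24}$$

which is positive and independent of $n$. By eq.(18), the inequality (23) is violated as soon as:

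$$n>\frac{2}{\ln(12/11)}\,\ln\frac{2M(N-1)\sqrt B}{(1-q)\,G_{QM}}\tag{25}$$

This proves *(ii)*. The number of qubits grows only as the logarithm of the inverse distance to the threshold.

*4.c Predictability bounded only on average.*

Eq.(2) bounds the predictability in every trial. The generators might instead be very predictable in a few trials, a possibility considered in [7]. The same tools solve this case for two equal stations with $M$ settings. Let $q_i(\lambda)=\max_xp_i(x|\lambda)\ge1/M$, and assume only that its mean value is at most $1/M+\varepsilon$ at each station.

Eq.(20) remains valid, with $q_i(\lambda)$ in the definition of $d_i$. For given $\lambda$, let B be the station with the smaller $d_i$. The expression $c_Ac_B-(c_A+c_B-c_Ac_B)/M$ is linear in $c_A$. It is non-positive at $c_A=0$. At $c_A=1$ it equals $c_B-1/M\le q_B(\lambda)-1/M+d_{(2)}$. It is therefore at most $q_A(\lambda)+q_B(\lambda)-2/M+d_{(2)}$, and averaging gives:

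$$P(\text{both fire})-\frac1M\,P(\text{at least one fires})\le2\varepsilon+2M\sqrt{P(F)}\tag{26}$$

The test of 4.a violates eq.(26) for large $n$ if:

$$\eta\,[(M+1)\eta-2]>2M\varepsilon\tag{27}$$

This condition is also necessary. For $\eta\le2/(M+1)$, the model of the Section 3 works with $\varepsilon=0$. For larger $\eta$, let each station lead with probability $\eta(2-\eta)/2$, the other one being a guesser with predictability $\eta/(2-\eta)$. Both stay silent otherwise. The generator of a station that is not guessing is left independent of $\lambda$. Then both stations fire with probability $\eta^2$, and each fires alone with probability $\eta(1-\eta)$, as eq.(1) requires. The mean excess predictability of each generator is $\eta[(M+1)\eta-2]/(2M)$, which is the boundary of eq.(27).

In summary: QM attains the threshold for any number of settings. With two stations, two settings and $q=\frac12+\varepsilon$, it is $\eta_{thr}\approx\frac23+\frac89\varepsilon$ if the bound on $q$ holds in every trial, and $\eta_{thr}\approx\frac23+2\varepsilon$ if it holds only on average.

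**5. Application to the experiments of 2015.**

*5.a The exact value of $q_m$.*

I return to eq.(2), with two stations, two settings and $q_A=q_B=q$. Define $q_m$ as the smallest $q$ for which some model reproduces the relative frequencies of all the 16 counts. These include the small imbalance of the observed settings. If the counts violate eq.(6) at $\kappa=1$, then $q_m\ge\kappa/(1+\kappa)$, where $\kappa>1$ is now the root of:

$$N^{++}(a',b')\,\kappa^2+\big[N^{+0}(a,b')+N^{0+}(a',b)\big]\kappa=N^{++}(a,b)\tag{28}$$

The following construction shows when this bound is attained. An *instruction* lists the records for $(a,a';b,b')$. It also carries two ratios, $\alpha=p(a'|\lambda)/p(a|\lambda)$ and $\beta=p(b'|\lambda)/p(b|\lambda)$, which must lie in $[1/\kappa,\kappa]$. If it has weight $\nu$, it contributes $\nu$, $\nu\beta$, $\nu\alpha$ and $\nu\alpha\beta$ trials to $(a,b)$, $(a,b')$, $(a',b)$ and $(a',b')$, respectively. Use these seven instructions:

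| Records | $\nu$ | $\alpha$ | $\beta$ |
|---|---|---|---|
| (+,+;+,0) | $\kappa N^{+0}(a,b')$ | $\alpha_1$ | $1/\kappa$ |
| (+,0;+,+) | $\kappa N^{0+}(a',b)$ | $1/\kappa$ | $\beta_1$ |
| (+,+;+,+) | $\kappa^2N^{++}(a',b')$ | $1/\kappa$ | $1/\kappa$ |
| (+,0;0,+) | $N^{+0}(a,b)$ | $\alpha_2$ | $\beta_1$ |
| (0,+;+,0) | $N^{0+}(a,b)$ | $\alpha_1$ | $\beta_2$ |
| (0,+;0,0) | $N^{+0}(a',b)$ | 1 | $\beta_2$ |
| (0,0;0,+) | $N^{0+}(a,b')$ | $\alpha_2$ | 1 |

They reproduce the seven counts in the second column by construction, and $N^{++}(a,b)$ by eq.(28). The other four counts that contain a + fix the four free ratios, one after another:

$$\begin{aligned}
N^{++}(a,b')&=\kappa N^{++}(a',b')+\beta_1\big[\kappa N^{0+}(a',b)+N^{+0}(a,b)\big]\\
N^{++}(a',b)&=\kappa N^{++}(a',b')+\alpha_1\big[\kappa N^{+0}(a,b')+N^{0+}(a,b)\big]\\
N^{+0}(a',b')&=\alpha_1N^{+0}(a,b')+\beta_2\big[\alpha_1N^{0+}(a,b)+N^{+0}(a',b)\big]\\
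N^{0+}(a',b')&=\beta_1N^{0+}(a',b)+\alpha_2\big[\beta_1N^{+0}(a,b)+N^{0+}(a,b')\big]
\end{aligned}\tag{29}$$

For each pair of settings $(i,j)$, the remaining $v(i,j)$ trials are assigned to the instruction (0,0;0,0), mixed over the four choices $\alpha,\beta=\kappa^{\pm1}$. Inverting the matrix $\left(\begin{smallmatrix}\kappa&1\\1&\kappa\end{smallmatrix}\right)$ at each station, the four weights are found to be positive multiples of $\kappa^2v(i,j)-\kappa v(\bar i,j)-\kappa v(i,\bar j)+v(\bar i,\bar j)$, where the bar denotes the other setting. They are non-negative if $v_{min}>0$ and:

$$v_{max}/v_{min}-1\le(\kappa-1)^2/(2\kappa)\tag{30}$$

This is easy to check. Let $N_1$ be the number of trials at $(a',b')$ with at least one +. The seven instructions contribute exactly $N_1$ trials there, and hence between $N_1/\kappa^2$ and $\kappa^2N_1$ trials to any pair of settings.

Therefore, if the four ratios lie in $[1/\kappa,\kappa]$ and eq.(30) holds, $q_m=\kappa/(1+\kappa)$ exactly.

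*5.b Giustina et al., 2015.*

The counts are in the Table 2. Eq.(28) is $8392\kappa^2+126683\kappa=141439$, so that $\kappa=1.04424$. Eq.(29) gives $\alpha_1=1.016$, $\alpha_2=1.005$, $\beta_1=1.025$ and $\beta_2=1.010$, all in the allowed interval. The lhs of eq.(30) is below $6.3\times10^{-4}$, and the rhs is above $9.3\times10^{-4}$. Hence $q_m=\frac12+1.08\times10^{-2}$, against $\frac12+7.6\times10^{-3}$ in [2].

*5.c Shalm et al., 2015.*

For five aggregated pulses, eq.(28) is $106\kappa^2+5643\kappa=6378$, so that $\kappa=1.10722$. The ratios are $\alpha_1=1.015$, $\alpha_2=1.015$, $\beta_1=1.042$ and $\beta_2=1.006$. The lhs of eq.(30) is below $9.2\times10^{-4}$, and the rhs is above $5.1\times10^{-3}$. Hence $q_m=\frac12+2.54\times10^{-2}$, against $\frac12+1.6\times10^{-2}$ in the Table of [2].

In both experiments, the exact $q_m$ is larger than the value given by HV+DZ. There is no contradiction, for that model was fitted only to the violation and to one singles probability. At the predictabilities quoted in [2], no model of the form (2) reproduces the complete counts.

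**6. Discussion and Conclusions.**

The threshold for the two loopholes combined does not depend on the details of any hidden variables model. It is $\sum_iy_i=1$, and the numbers of settings enter it only through the $q_i$. It is also the same for QM and for general no-signaling correlations. The Table 1 compares it with the earlier values.

For two stations with the same predictability, the condition $y_A+y_B>1$ takes a simple form:

$$q<q_{max}=\frac{\eta_A\eta_B}{\eta_A+\eta_B-\eta_A\eta_B}\tag{31}$$

That is, a test is possible if and only if guessing a setting is less probable than detecting both particles, given that at least one is detected. With the efficiencies of [3,4], $q_{max}$ is 0.63 and 0.60. No choice of state, analyzers or inequality would have excluded more predictable generators. The values actually excluded by the observed frequencies extend to 0.511 and 0.525. These still exceed ½ by about 90 and 250 times the estimated excess predictability of the generators. The favorable verdict of [2] is thus confirmed, now for all the models of the form (2).

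Some limitations must be kept in mind. The results concern probabilities, and do not replace the p-values of [3,4]. Background counts are not included in eq.(1). Statement *(i)* survives them, for the stations can add them locally, but the tests in *(ii)* tolerate less noise as the threshold is approached. Encodings in which several particles per station are lost one by one [21] are also outside eq.(1).

Finally, the test of the Section 4 is a proof of existence rather than an experimental proposal. For two stations with three unpredictable settings and $\eta=0.6$, eq.(25) asks for four blocks of 116 qubit pairs, all carried by two particles. I have not tried to optimize this number. I do not know whether, for more than two settings, the threshold can be approached with a fixed dimension.

**References.**

[1] P. H. Eberhard, Phys. Rev. A **47**, R747 (1993).

[2] A. A. Hnilo, "Eberhardt's inequality and recent loophole-free experiments", arXiv preprint (2016).

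[3] M. Giustina *et al.*, Phys. Rev. Lett. **115**, 250401 (2015).

[4] L. K. Shalm *et al.*, Phys. Rev. Lett. **115**, 250402 (2015).

[5] G. Pütz, D. Rosset, T. J. Barnea, Y.-C. Liang and N. Gisin, Phys. Rev. Lett. **113**, 190402 (2014).

[6] G. Pütz and N. Gisin, "Measurement dependent locality", arXiv:1510.09087.

[7] J. Kofler, M. Giustina, J.-Å. Larsson and M. W. Mitchell, Phys. Rev. A **93**, 032115 (2016).

[8] J.-Å. Larsson and J. Semitecolos, Phys. Rev. A **63**, 022117 (2001).

[9] S. Massar and S. Pironio, Phys. Rev. A **68**, 062109 (2003).

[10] Z. Cao and T. Peng, "Tight detection efficiency bounds of Bell tests in no-signaling theories", arXiv:1607.04350.

[11] T. Vértesi, S. Pironio and N. Brunner, Phys. Rev. Lett. **104**, 060401 (2010).

[12] K. F. Pál and T. Vértesi, Phys. Rev. A **92**, 052104 (2015).

[13] S. Massar, Phys. Rev. A **65**, 032121 (2002).

[14] N. Miklin, A. Chaturvedi, M. Bourennane, M. Pawłowski and A. Cabello, "Exponentially decreasing critical detection efficiency for any Bell inequality", arXiv:2204.11726.

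[15] G. Pütz *et al.*, "Quantum nonlocality with arbitrary limited detection efficiency", arXiv:1509.07139.

[16] A. Sadhu and S. Das, "Testing of quantum nonlocal correlations under constrained free will and imperfect detectors", arXiv:2209.05444.

[17] A. Alai, "The exact price of local realism in CHSH experiments", arXiv:2608.18886.

[18] L. Hardy, Phys. Rev. Lett. **71**, 1665 (1993).

[19] L. Mančinska and T. Vidick, "Unbounded entanglement in nonlocal games", arXiv:1402.4145.

[20] C. Vieira, R. Ramanathan and A. Cabello, "Test of the physical significance of Bell nonlocality", arXiv preprint (2024).

[21] G. Scala and C. Lupo, "Recovery-free CHSH nonlocality with particle loss", arXiv:2608.26407.

TABLE 1: Efficiency thresholds for equal stations and unpredictable settings ($q=1/M$). The earlier values are the lowest quantum ones known to me. They were obtained with far smaller dimensions than those used in the Section 4.

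| $N$ | $M$ | Earlier value | Exact threshold, eq.(4) |
|---|---|---|---|
| 2 | 2 | 2/3 [1] | 2/3 |
| 2 | 3 | 2/3 [1] | 1/2 |
| 2 | 4 | 0.618 [11] | 2/5 |
| 4 | 3 | 6/13 [12] | 2/5 |
| $\to\infty$ | $M$ | $2/(M+2)$, as reviewed in [10] | $1/M$ |

TABLE 2: Counts and predictabilities. The counts are those of the supplementary material of [3,4], in the order ++, +0, 0+, 00. I quote them without a direct check against those files. They reproduce the violations and the partial totals given in [2], and the total number of trials and the stopping count given in [4]. The errors of $q_m$ treat the four counts in eq.(28) as independent Poisson variables. The efficiencies and the estimated predictability of the generators, $q_{set}$, are taken from [2].

| | Giustina *et al.* 2015, see 5.b | Shalm *et al.* 2015, see 5.c |
|---|---|---|
| $(a,b)$ | 141439, 73391, 76224, 875392736 | 6378, 3289, 3147, 44336240 |
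| $(a,b')$ | 146831, 67941, 326768, 874976534 | 6794, 2825, 23230, 44311018 |
| $(a',b)$ | 158338, 425067, 58742, 875239860 | 6486, 21358, 2818, 44302570 |
| $(a',b')$ | 8392, 576445, 463985, 874651457 | 106, 27562, 30000, 44274530 |
| $\eta_A$, $\eta_B$ | 0.786, 0.762 | 0.747, 0.756 |
| $q_{set}-\frac12$ | $1.2\times10^{-4}$ | $10^{-4}$ |
| $q_m-\frac12$, HV+DZ [2] | $7.6\times10^{-3}$ | $1.6\times10^{-2}$ |
| $q_m-\frac12$, exact | $(1.08\pm0.09)\times10^{-2}$ | $(2.54\pm0.44)\times10^{-2}$ |
| $q_{max}-\frac12$, eq.(31) | 0.131 | 0.102 |
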